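\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand\bc{\mathbb C}
\newcommand\bz{\mathbb Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Tensor products in positive characteristic]{On tensor products of irreducible representations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two tensor products of irreducible representations of a simple algebraic group of type $A$, $D$ or $E$ are isomorphic, in every characteristic $p>0$. The only coincidences are those given by Steinberg's tensor product theorem. This is the modular analogue of Rajan's unique factorization theorem, and it extends to simply-laced Kac--Moody algebras. The main step is the complete factorization of the irreducible modular characters of $SL_n$. The method also settles the cases of types $G_2$ and $F_4$ left open in Rajan's theorem on the irreducibility of Weyl characters.
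\end{abstract}
\maketitle

\section{Introduction}

Rajan \cite{R04} proved that a tensor product of non-trivial finite-dimensional irreducible modules over a complex simple Lie algebra determines its factors up to order. Venkatesh and Viswanath \cite{VV} found a short proof, based on logarithms of Weyl numerators, and extended the theorem to symmetrizable Kac--Moody algebras. Reif and Venkatesh \cite{RV} treated Borcherds--Kac--Moody algebras, where uniqueness can fail, and described all the coincidences. There are also versions for restrictions to fixed point subalgebras \cite{NP} and for parabolic Verma modules \cite{RSVV}. In \cite{R14}, Rajan found a stronger property behind his theorem: a Weyl numerator becomes irreducible once its factors of Weyl denominator type are removed. For $GL_n$ this is also due to Dvornicich and Zannier \cite{DZ}. For $G_2$ and $F_4$, Rajan's proof is conditional.

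All of these results are in characteristic zero, and all of the proofs start from an explicit character formula. Now let $G$ be a simply connected simple algebraic group over an algebraically closed field of characteristic $p>0$, and let $L(\lambda)$ be its irreducible module of highest weight $\lambda$. Two difficulties appear. First, no formula like Weyl's is available for $\ch L(\lambda)$. Even Lusztig's formula fails for $SL_n$ at primes much larger than $n$ \cite{Wi}. Second, uniqueness is false. Every dominant weight has a unique expansion $\lambda=\sum_{r\ge0}p^r\lambda^{(r)}$ whose \emph{digits} $\lambda^{(r)}$ are restricted weights, and Steinberg's theorem \cite{St} states that
\begin{equation}\label{steinberg}
L(\lambda)\cong\bigotimes_{r\ge 0}L(\lambda^{(r)})^{[r]},
\end{equation}
where $[r]$ is the $r$-th Frobenius twist. So the $r$-th digits may be permuted among the factors of a tensor product. One may ask whether anything else can happen. For simply-laced groups we show that it cannot, with no restriction on $p$ or on the weights.

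\begin{thm}\label{main}
Let $G$ be of type $A$, $D$ or $E$, and let $\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_{m'}$ be dominant weights. The following are equivalent:
\begin{enumerate}
\item $L(\lambda_1)\otimes\cdots\otimes L(\lambda_m)\cong L(\mu_1)\otimes\cdots\otimes L(\mu_{m'})$;
\item the two tensor products have the same character;
\item for every $r\ge0$, the non-zero weights among $\lambda_1^{(r)},\dots,\lambda_m^{(r)}$ and the non-zero weights among $\mu_1^{(r)},\dots,\mu_{m'}^{(r)}$ form the same multiset.
\end{enumerate}
\end{thm}

In particular, a tensor product of non-trivial restricted irreducible modules determines its factors. The closest earlier result that we know in characteristic $p$ is Seitz's theorem that such a module is not itself a non-trivial tensor product \cite[(1.6)]{Se}. Theorem \ref{main} follows from Theorem \ref{indep}, which holds for every indecomposable simply-laced Kac--Moody algebra.

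The proof rests on the following factorization theorem. Let $P$ be the weight lattice and put $a_i=\langle\lambda+\rho,\alpha_i^\vee\rangle$.

\begin{thm}\label{irred}
Let $G=SL_{n+1}$ with $n\ge2$, and let $\lambda$ be restricted. Put $\kappa=\gcd(a_1,\dots,a_n)$ if $a_1+\dots+a_n\le p$ or $\lambda=(p-1)\rho$, and put $\kappa=1$ otherwise. Then
\[
\ch L(\lambda)=C\cdot\prod_{\gamma>0}\frac{e^{\kappa\gamma/2}-e^{-\kappa\gamma/2}}{e^{\gamma/2}-e^{-\gamma/2}},
\]
where $\gamma$ runs over the positive roots and $C$ is either $1$ or irreducible in $\bc[P]$. In the latter case all Frobenius twists of $C$ are irreducible too.
\end{thm}

Thus, outside the lowest alcove, every non-trivial restricted irreducible character other than the Steinberg character is an irreducible Laurent polynomial. Together with \eqref{steinberg}, this gives the factorization of every irreducible character of $SL_{n+1}$. Our method also gives a new result in characteristic zero; the full statement is recalled in Section \ref{charzero}.

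\begin{thm}\label{nmfg}
Rajan's irreducibility theorem \cite{R14} holds unconditionally in types $G_2$ and $F_4$, and hence for all complex simple Lie algebras of rank at least two.
\end{thm}

We do not settle the modular problem for groups with two root lengths, except in the special characteristics treated in Example \ref{special}.

The idea of the proofs is as follows. We regard a restricted character as a polynomial in the variables $x_i=e^{-\alpha_i}$. Although this polynomial is unknown, its zeros on the coordinate axes are known: they are simple zeros at roots of unity. Up to the Weyl group, every irreducible factor passes through one of them. So it is enough to decide which of these points lie on the same factor, and we give two criteria that use very few terms of the character. The first, for points on one axis, is an integrality argument. It plays the role of the arithmetic key proposition of \cite{R14}. The second, for points on two axes, looks for a simultaneous pole in the logarithm. It refines the coefficient attached to a connected graph in \cite{VV} and \cite{RV}. Induction on the rank leaves only a few families of weights, and for these the required terms can be computed. Finally, to deduce Theorem \ref{main}, we follow the branch through a root of unity of largest order. This extends Rajan's arithmetic proof for $GL_2$ in \cite{R04}.

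Section \ref{prelim} fixes notation and collects the information on characters that we need. Section \ref{axes} contains the two criteria. Theorems \ref{irred} and \ref{nmfg} are proved in Section \ref{factor}, and Theorem \ref{main} in Section \ref{unique}.

\section{Preliminaries}\label{prelim}

\subsection{Characters}
Our reference for algebraic groups is \cite{J}. In Sections \ref{prelim}--\ref{factor} we also allow characteristic zero, and in that case we put $p=\infty$. Let $G$ be simply connected and semisimple, with simple roots $\alpha_i$ for $i\in I=\{1,\dots,n\}$, root lattice $Q$, and Weyl group $W$ generated by the simple reflections $s_i$. Let $Q_+=\sum_i\bz_{\ge0}\alpha_i$, and write $\beta\le\beta'$ if $\beta'-\beta\in Q_+$. For $\beta=\sum_i\beta_i\alpha_i\in Q$ put $x^\beta=e^{-\beta}=\prod_i x_i^{\beta_i}$.

A weight $\lambda$ has \emph{coordinates} $a_i=a_i(\lambda)=\langle\lambda+\rho,\alpha_i^\vee\rangle$. It is \emph{restricted} if $1\le a_i\le p$ for all $i$. For dominant $\lambda$, let $V(\lambda)$ be the Weyl module, so that $L(\lambda)=V(\lambda)/\rad V(\lambda)$. Define
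\[
\chi_\lambda=e^{-\lambda}\ch L(\lambda),\qquad
U_\lambda=\sum_{w\in W}\sgn(w)e^{w(\lambda+\rho)-(\lambda+\rho)},\qquad
N_\lambda=U_0\,\chi_\lambda .
\]
These lie in $\bz[x_1,\dots,x_n]$ and have constant term $1$. We have $U_0=\prod_{\gamma>0}(1-x^\gamma)$, and Weyl's formula gives
\begin{equation}\label{radical}
N_\lambda=U_\lambda-U_0\,e^{-\lambda}\ch\rad V(\lambda).
\end{equation}
The Steinberg module $V((p-1)\rho)$ is irreducible \cite[II.3.18]{J}. In type $A_n$, so are $V(m\omega_1)$ and $V(m\omega_n)$ for $0\le m<p$, where the $\omega_i$ are the fundamental weights \cite[II.2.16]{J}.

\subsection{Subdiagrams}
For $J\subseteq I$, let $F|_J$ be the result of setting $x_i=0$ in $F$ for all $i\notin J$. Let $\lambda_J$ be the weight of the subdiagram $J$ with coordinates $(a_i)_{i\in J}$. Define $U^J_\lambda$ like $U_\lambda$, but with the sum taken over the parabolic subgroup $W_J$. By \cite[II.2.11, II.5.21]{J},
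\begin{equation}\label{levi}
\chi_\lambda|_J=\chi_{\lambda_J},\qquad U_\lambda|_J=U^J_\lambda,\qquad N_\lambda|_J=N_{\lambda_J}.
\end{equation}
In particular,
\begin{equation}\label{axis}
N_\lambda|_{\{i\}}=1-x_i^{a_i}\quad\text{if $\lambda$ is restricted.}
\end{equation}
A weight is \emph{$J$-dominant} if its coordinates in $J$ are positive. A subset of $I$ is \emph{independent} if no two of its elements are adjacent in the Dynkin diagram. Part (ii) of the next lemma is a relative form of \cite[Lemma 2]{VV}.

\begin{lem}\label{weyl}
Let $I=J\sqcup K$.
\begin{enumerate}
\item[(i)] Let $\nu$ be $J$-dominant and $i\in J$. Regard $U^J_\nu$ as a polynomial in the variables other than $x_i$. Then each non-zero coefficient has the form $\pm x_i^s(1-x_i^m)$.
\item[(ii)] Let $\lambda$ be dominant, and put $\beta_T=\sum_{k\in T}a_k\alpha_k$. Modulo the ideal $(x_k^{a_k+1}:k\in K)$,
\[
U_\lambda\equiv\sum_{T\subseteq K\ \mathrm{independent}}(-1)^{|T|}\,x^{\beta_T}\,U^J_{\lambda-\beta_T}.
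\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) The orbit $W_J(\nu+\rho)$ is free and lies on a sphere. So a line in the direction $\alpha_i$ that meets it does so in exactly two points, which are exchanged by $s_i$.

(ii) Apply the letters of a reduced word for $w$ to $\lambda+\rho$ one at a time. Each letter $s_k$ subtracts a positive multiple of $\alpha_k$. The first $s_k$ subtracts at least $a_k\alpha_k$, with equality exactly when no neighbour of $k$ has been used before. Hence the term of $w$ survives if and only if each $k\in K$ is used at most once, and before all its neighbours. This means that $w=u\prod_{k\in T}s_k$ with $T\subseteq K$ independent and $u\in W_J$.
\end{proof}

\subsection{Two families of modular characters}
Jantzen's sum formula \cite[II.8.19]{J} holds for all primes $p$. It gives a filtration $\rad V(\lambda)=V^1\supseteq V^2\supseteq\cdots$ by submodules such that
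\[
\sum_{k>0}\ch V^k=\sum_{\gamma>0}\ \sum_{0<mp<\langle\lambda+\rho,\gamma^\vee\rangle}v_p(mp)\,E\big(\lambda-(\langle\lambda+\rho,\gamma^\vee\rangle-mp)\gamma\big).
\]
Here $v_p$ is the $p$-adic valuation and $E(\nu)$ is Weyl's formula evaluated at the weight $\nu$. In type $A_n$ it shows that $N_\lambda=U_\lambda$ when $a_1+\dots+a_n\le p$. In the next two lemmas $G$ has type $A_n$, and we put $\gamma_j=\alpha_j+\dots+\alpha_n$ and $\theta=\gamma_1$.

\begin{lem}\label{layer}
Let $n\ge2$ and $J=\{1,\dots,n-1\}$. Let $\lambda$ be restricted with $a_1+\dots+a_{n-1}<p$, and put $t_i=a_i+\dots+a_n-p$.
\begin{enumerate}
\item[(a)] If no $t_i$ is positive, or if some $t_i$ is zero, then $N_\lambda=U_\lambda$. In this case put $j=n$ and $t=a_n$.
\item[(b)] Otherwise let $j$ be the largest index with $t_j>0$, and put $t=t_j$. Then $j<n$, $t<a_j$ and $t<a_n$. If $j=1$, then $N_\lambda=U_\lambda-x^{t\theta}U_{\lambda-t\theta}$.
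\end{enumerate}
In both cases $\mu=\lambda-t\gamma_j$ is $J$-dominant, and
\begin{equation}\label{firstlayer}
N_\lambda\equiv U^J_\lambda-x^{t\gamma_j}U^J_\mu \pmod{x_n^{t+1}}.
\end{equation}
\end{lem}
\begin{proof}
Write $\lambda+\rho=(l_1,\dots,l_{n+1})$ with $l_i-l_{i+1}=a_i$. Then $l_1-l_n<p$ and $l_1-l_{n+1}<2p$, so the sum formula reads
\[
\sum_{k>0}\ch V^k=\sum_{i\,:\,t_i>0}E(\lambda-t_i\gamma_i).
\]
The vector $\lambda+\rho-t_i\gamma_i$ is obtained by replacing $l_i$ with $l_{n+1}+p$, and $l_{n+1}$ with $l_i-p$. If $t_k=0$ for some $k$, then each of these vectors contains the entry $l_k$ twice. So the sum vanishes in case (a), and \eqref{firstlayer} follows from Lemma \ref{weyl}(ii).

In case (b) we have $j<n$, since $t_n\le0$. Also $t=a_j+t_{j+1}<a_j$, and $t<a_n$ by hypothesis. So $\mu$ is dominant, and $a_1(\mu)+\dots+a_{n-1}(\mu)<p$. The last entry $l_i-p$ of $\lambda+\rho-t_i\gamma_i$ is its smallest entry, so $e^{-\lambda}E(\lambda-t_i\gamma_i)$ involves only monomials of degree at least $t_i$ in $x_n$. Therefore $e^{-\lambda}\sum_k\ch V^k$ has no terms of degree less than $t$ in $x_n$, and its part of degree $t$ is $x^{t\gamma_j}U^J_\mu/U^J_0$. This part comes from the Weyl module of highest weight $\mu$ for the Levi subgroup of $J$, which is irreducible. The part of each $V^k$ of a given degree is a module for that subgroup. Hence
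\[
e^{-\lambda}\ch V^1\equiv x^{t\gamma_j}U^J_\mu/U^J_0\pmod{x_n^{t+1}}.
\]
Now \eqref{firstlayer} follows from \eqref{radical} and Lemma \ref{weyl}(ii), because $t<a_n$. If $j=1$, the whole sum is $\ch V(\mu)$. This module is irreducible, since $\sum_ia_i(\mu)=p-t$. So $V^1\cong V(\mu)$.
\end{proof}

\begin{lem}\label{ends}
Let $n\ge3$, and let $\lambda$ be restricted with $a_1,a_n>1$ and $a_2=\dots=a_{n-1}=1$. Then there is an integer $c\ge0$ such that
\[
N_\lambda\equiv U_\lambda-c\,x^{\theta}(1-x_1^{a_1-1})(1-x_n^{a_n-1})\pmod{x_2^2,\dots,x_{n-1}^2}.
\]
\end{lem}
\begin{proof}
Write $\lambda=a\omega_1+b\omega_n$. For every proper subset $J$ of $I$ the Weyl module $V(\lambda_J)$ is irreducible. By \eqref{levi}, every weight $\lambda-\beta$ of $\rad V(\lambda)$ therefore has $\beta\ge\theta$.

Let $V'$ be the sum of the weight spaces $V(\lambda)_{\lambda-\beta}$ with $\beta_2=\dots=\beta_{n-1}=1$. It is a module for the group $SL_2\times SL_2$ attached to $\{1,n\}$. By the PBW theorem it is a quotient of $Y\otimes(L(a)\boxtimes L(b))$, where $Y$ is the corresponding graded piece of the distribution algebra of the opposite unipotent radical. In a PBW monomial of $Y$ exactly one root involves $\alpha_2$, and only this root can involve $\alpha_1$. The same holds at the other end. So the weights of $Y$ are $(\pm1,\pm1)$. Since $a,b<p$, the composition factors of $V'$ have the form $L(a\pm1)\boxtimes L(b\pm1)$. If a plus sign occurs, the highest weight has $\beta_1=0$ or $\beta_n=0$. Hence all composition factors of $V'\cap\rad V(\lambda)$ are $L(a-1)\boxtimes L(b-1)$, with highest weight $\lambda-\theta$. Let $c$ be their number and apply \eqref{radical}.
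\end{proof}

\section{Zeros of Characters on the Coordinate Axes}\label{axes}

In this section $G$ has any type, $\lambda$ is restricted, and $N=N_\lambda$.

\subsection{Factors and axis points}
Divisors of $N$ are taken in $\bc[x_1,\dots,x_n]$ and are normalized to have constant term $1$. A \emph{factor} is an irreducible divisor. For a divisor $F$, write $\log F=\sum_\beta \ell_F(\beta)x^\beta$, with $\ell_F(\beta)=0$ for $\beta\notin Q_+$.

If $\zeta^{a_i}=1$, the \emph{axis point} $(i,\zeta)$ is the point of $\bc^n$ with $x_i=\zeta$ and all other coordinates zero. By \eqref{axis} it lies on exactly one factor, denoted $f_{i,\zeta}$, and this factor has multiplicity one in $N$.

The group $W$ acts on $\bc[Q]=\bc[x_1^{\pm1},\dots,x_n^{\pm1}]$ and preserves $N$ up to units. So for each divisor $F$ there is a unique divisor $w*F$ that differs from $wF$ by a unit. The words \emph{conjugate} and \emph{stable} refer to this action.

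\begin{lem}\label{symmetry}
Let $F$ be a divisor of $N$.
\begin{enumerate}
\item[(i)] If $w\in W_J$, then $(w*F)|_J=w*(F|_J)$.
\item[(ii)] We have $s_i*f_{i,\zeta}=f_{i,\zeta^{-1}}$. If $j\neq i$ is not adjacent to $i$, then $s_j*f_{i,\zeta}=f_{i,\zeta}$.
\item[(iii)] If $s_i*F=F$ and $F|_{\{i\}}=1$, then $\ell_F(s_i\beta)=\ell_F(\beta)$ for all $\beta\in Q$.
\item[(iv)] Every factor is conjugate to some $f_{i,\zeta}$. In particular, $N$ is squarefree.
\item[(v)] Suppose that $F$ is $W$-stable, and that on each axis all the zeros of $F$ lie on a single factor. Then the exponents of any factor $f$ of $F$ lie in the linear span of the roots $\gamma$ with $s_\gamma*f=f$.
\end{enumerate}
\end{lem}
\begin{proof}
An element $w\in W_J$ preserves the degree in each $x_k$ with $k\notin J$. So the unit $wF/(w*F)$ involves only the variables in $J$, and (i) follows. Part (ii) follows from (i) with $J=\{i\}$ and $J=\{i,j\}$. In (iii), restriction to $\{i\}$ shows that the unit is $1$. So $s_iF=F$, and we take logarithms in $\bc[x_i^{\pm1}][[x_k:k\ne i]]$.

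The Newton polytope of $N$ is a translate of the convex hull of a regular $W$-orbit. Each of its edges is therefore conjugate to an edge on a coordinate axis. The Newton polytope of a factor $f$ is a Minkowski summand of it. So for each edge of the polytope of $f$ there are $w$ and $i$ such that the edge has direction $\gamma=w^{-1}\alpha_i$ and $(w*f)|_{\{i\}}\neq1$. This proves (iv). Under the hypothesis of (v), part (ii) shows that $s_i$ fixes $w*f$, so $s_\gamma$ fixes $f$. Since the polytope of $f$ contains $0$, it lies in the span of its edge directions.
\end{proof}

\subsection{Points on one axis}
Fix $i$ and write $N=\sum_\eta N_\eta(x_i)x^\eta$, where $\eta$ runs over the elements of $Q_+$ with $\eta_i=0$. We expand the divisors of $N$ in the same way.

\begin{prop}\label{oneaxis}
Let $f$ be a factor and let $S=\{\zeta: f_{i,\zeta}=f\}$. Let $\eta$ be minimal such that $N_\eta$ does not vanish identically on $S$, and suppose that $N_\eta=\pm x_i^s(1-x_i^m)$. Then $S$ contains every $\zeta$ with $\zeta^{a_i}=1$ and $\zeta^m\ne1$. In particular, it contains all the primitive $a_i$-th roots of unity.
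\end{prop}
\begin{proof}
Put $a=a_i$ and $h=N/f$. The coefficients of $f$ and $h$ are algebraic integers. To see this, substitute $x_k=z^{B^k}$ with $B$ large. Then $f$ and $h$ become divisors, with constant term $1$, of a polynomial in $\bz[z]$ with constant term $1$. So they become products of terms $1-uz$ with $u$ an algebraic integer.

We have $f_0h_0=1-x_i^a$, and $S$ is the set of roots of $f_0$. Thus $h_0$ vanishes exactly at the $a$-th roots of unity outside $S$. Comparing coefficients in $N=fh$, we find by induction that $f_{\eta'}$ vanishes on $S$ for all $\eta'<\eta$, and then that $N_\eta=f_\eta h_0$ on $S$. Hence
\[
\tau(S):=\frac1a\sum_{\zeta\in S}(1-\zeta^m)=\pm\frac1a\sum_{\zeta^a=1}\zeta^{-s}f_\eta(\zeta)h_0(\zeta).
\]
Up to sign, the right side is a sum of coefficients of $f_\eta h_0$. So $\tau(S)$ is an algebraic integer.

Since $N_\eta$ does not vanish identically on $S$, we have $a\nmid m$. Let $S'$ be any set of $a$-th roots of unity and let $S''$ be its complement. Then $\tau(S')+\tau(S'')=1$, and both terms have non-negative real part. Their imaginary parts have absolute value at most $1/2$, because at most half of the numbers $\zeta^m$ lie on either side of the real axis. Therefore
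\[
|\tau(S')\tau(S'')|\le\tfrac12\big(|\tau(S')|^2+|\tau(S'')|^2\big)\le\tfrac34 .
\]
Every Galois conjugate of the algebraic integer $\tau(S)(1-\tau(S))$ has this form, so this algebraic integer is zero. As $\tau(S)$ has positive real part, we get $\tau(S)=1$. Thus $\tau$ is zero on the complement of $S$, which forces $\zeta^m=1$ for every $\zeta$ in that complement.
\end{proof}

\subsection{Points on two axes}

\begin{prop}\label{twoaxes}
Suppose that the Dynkin diagram is a path $1,\dots,n$ with $n\ge3$, and that its first and last bonds are simple. Put $\theta=\alpha_1+\dots+\alpha_n$. Suppose that $a_2=\dots=a_{n-1}=g$, that $a_1,a_n>g$, and that for some $c\ge0$,
\[
N\equiv U_\lambda-c\,x^{g\theta}(1-x_1^{a_1-g})(1-x_n^{a_n-g})\pmod{x_2^{g+1},\dots,x_{n-1}^{g+1}}.
\]
Then $f_{1,\zeta}=f_{n,\xi}$ for all axis points $(1,\zeta)$ and $(n,\xi)$ with $\zeta^g\ne1$ and $\xi^g\ne1$.
\end{prop}
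\begin{proof}
For a divisor $F$ put $\bar F=F|_{\{1,n\}}$, so that $\bar N=(1-x_1^{a_1})(1-x_n^{a_n})$. Let $R\in\bc(x_1,x_n)$ be the coefficient of $(x_2\cdots x_{n-1})^g$ in $\log(N/\bar N)$.

Let $Z_k=\sum_T\prod_{j\in T}(-y_j)$, where $T$ runs over the independent subsets of $\{2,\dots,k\}$, and put $Z_0=Z_1=1$. Then $Z_k=Z_{k-1}-y_kZ_{k-2}$, so $r_k=Z_{k-1}/Z_k$ satisfies $r_k=(1-y_kr_{k-1})^{-1}$. Thus the coefficient of $y_k$ is $r_{k-1}$ in both $r_k$ and $-\log Z_k$. By induction, the coefficient of $y_2\cdots y_{n-1}$ in $\log Z_{n-1}$ is $-1$. (This is the case of a path in \cite{VV}.)

By Lemma \ref{weyl}(ii), modulo our ideal, $U_\lambda/\bar N$ is obtained from $Z_{n-1}$ as follows: multiply $y_2$ by $(1-x_1^{a_1+g})/(1-x_1^{a_1})$, multiply $y_{n-1}$ by $(1-x_n^{a_n+g})/(1-x_n^{a_n})$, and then put $y_k=x_k^g$. Hence
\[
R=-\frac{(1-x_1^{a_1+g})(1-x_n^{a_n+g})+c\,(x_1^g-x_1^{a_1})(x_n^g-x_n^{a_n})}{(1-x_1^{a_1})(1-x_n^{a_n})}.
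\]
At $(x_1,x_n)=(\zeta,\xi)$ the numerator is $(1+c)(1-\zeta^g)(1-\xi^g)\neq0$. So $\operatorname{Res}_{x_1=\zeta}\operatorname{Res}_{x_n=\xi}R\ne0$.

On the other hand, $\log(N/\bar N)=\sum_f\log(f/\bar f)$, where $f$ runs over the factors. The coefficients of $\log(f/\bar f)$ have powers of $\bar f$ as denominators, and $\bar f$ divides $\bar N$. So $f$ contributes to the iterated residue only if $\bar f$ is divisible by both $1-x_1/\zeta$ and $1-x_n/\xi$. Some factor must therefore pass through both points.
\end{proof}

\section{Factorization of Characters}\label{factor}

\subsection{The polynomial $C_\lambda$}
Let $G$ have type $A_n$ with $n\ge2$, and let $\lambda$ be restricted. Put $d=\gcd(a_1,\dots,a_n)$. As in Theorem \ref{irred}, let $\kappa=\kappa(\lambda)$ be $d$ if $\sum_i a_i\le p$ or $d=p$, and $1$ otherwise. Put
\[
D_\kappa=\prod_{\gamma>0}(1-x^{\kappa\gamma}),\qquad C_\lambda=N_\lambda/D_\kappa .
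\]
If $\kappa>1$, then $N_\lambda=U_\lambda$ is a normalized Weyl numerator in the variables $x_i^\kappa$, so it is divisible by $D_\kappa$. Thus $C_\lambda$ is always a $W$-stable polynomial, and
\begin{equation}\label{Caxis}
C_\lambda|_{\{i\}}=(1-x_i^{a_i})/(1-x_i^\kappa).
\end{equation}
If $\zeta^\kappa=1$, then $f_{i,\zeta}=1-x_i/\zeta$. The remaining axis points are those on $C_\lambda$, and we call them \emph{essential}.

\begin{prop}\label{Cirred}
The polynomial $C_\lambda$ is either $1$ or irreducible in $\bc[x_1,\dots,x_n]$.
\end{prop}

We prove this by induction on $n$ in the next two subsections.

\subsection{Rank two}
Write $a,b,x,y$ for $a_1,a_2,x_1,x_2$. Unless $a,b<p<a+b$, we have $\kappa=\gcd(a,b)$ and
\begin{equation}\label{A2weyl}
N_\lambda=U_\lambda=(1-x^a)-y^b(1-x^{a+b})+y^{a+b}x^a(1-x^b).
\end{equation}
This follows from Lemma \ref{layer}(a), its mirror image, and the irreducibility of the Steinberg module. If $a,b<p<a+b$, then $\kappa=1$, and Lemma \ref{layer}(b) with $t=a+b-p$ gives
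\begin{equation}\label{A2mod}
\begin{split}
N_\lambda={}&(1-x^a)-y^tx^t(1-x^{a-t})-y^b(1-x^t)(1+x^p)\\
&-y^px^a(1-x^{p-a})+y^{a+b}x^a(1-x^b),
\end{split}
\end{equation}
where $0<t<\min(a,b)$.

Let $f$ be a factor through an essential point of the first axis, and let $S$ be as in Proposition \ref{oneaxis}. We claim that $S$ contains the primitive $a$-th roots of unity. In case \eqref{A2weyl}, apply that proposition to the coefficient of $y^b$. In case \eqref{A2mod}, apply it to the coefficient of $y^t$, unless $\zeta^t=1$ for all $\zeta\in S$. In that event the coefficients of $y^t$ and $y^b$ vanish on $S$. The coefficient of $y^p$ does not, since $1\notin S$ and $\gcd(a,p)=1$, so we apply the proposition to it instead. This proves the claim. It also shows that $f$ involves $y$, since in each case some coefficient of $N_\lambda$ is non-zero on $S$.

By symmetry, on each axis all the essential points lie on one factor. By Lemma \ref{symmetry}(ii) and (v), such a factor is fixed by two different reflections, and hence by $W$. By Lemma \ref{symmetry}(iv), it only remains to exclude $C_\lambda=ff'$, where $f$ and $f'$ are $W$-stable factors with $f|_{\{2\}}=1$ and $f'|_{\{1\}}=1$. In that case $a,b>\kappa$. Put
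\[
\delta(F)=\ell_F(\kappa\alpha_1+\kappa\alpha_2)-\ell_F(\kappa\alpha_1)-\ell_F(\kappa\alpha_2).
\]
Lemma \ref{symmetry}(iii) gives $\delta(f)=\delta(f')=0$, so $\delta(N_\lambda)=\delta(D_\kappa)=1$. But modulo $(x^{\kappa+1},y^{\kappa+1})$ we have $N_\lambda\equiv1$, except in case \eqref{A2mod} with $t=1$, where $N_\lambda\equiv1-xy$. So $\delta(N_\lambda)\le0$, a contradiction.

\subsection{Higher rank}
Let $n\ge3$. Put $J=\{1,\dots,n-1\}$ and $J'=\{2,\dots,n\}$, and write $\kappa_J=\kappa(\lambda_J)$ and $\kappa_{J'}=\kappa(\lambda_{J'})$. Both are multiples of $\kappa$. Consider the following sets of essential points:
\[
M=\{(i,\zeta): i\in J,\ \zeta^{\kappa_J}\ne1\},\qquad M'=\{(i,\zeta): i\in J',\ \zeta^{\kappa_{J'}}\ne1\}.
\]
If $M$ is not empty, then $C_{\lambda_J}$ is irreducible by induction. So it divides $f|_J$ for some factor $f$ of $N_\lambda$. This factor passes through all of $M$, and it is $W_J$-stable by Lemma \ref{symmetry}(i). The same holds for $M'$. Let $z_i$ be the axis point $(i,\exp(2\pi\sqrt{-1}/a_i))$. If $M$ or $M'$ meets the $i$-th axis, then it contains $z_i$.

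We write $\sim$ between axis points whose factors are conjugate. We need two observations, together with their mirror images for $J'$.

\smallskip
(A) \emph{If $\zeta^{\kappa_J}=1$, $i,k\in J$, and $w\in W_J$ sends $\alpha_i$ to $\alpha_k$, then $w*f_{i,\zeta}=f_{k,\zeta}$. In particular, the points $(i,\zeta)$ with $i\in J$ are equivalent.}

Indeed, $1-x_i/\zeta$ divides $f_{i,\zeta}|_J$, and Lemma \ref{symmetry}(i) applies.

\smallskip
(B) \emph{Suppose that $a_1+\dots+a_{n-1}<p$, and let $t$ be as in Lemma \ref{layer}. If $\zeta^{\kappa_J}=1$ and $\zeta^t\ne1$, then for each $i\in J$ the factor $f_{i,\zeta}$ passes through $z_i$ and is not $1-x_i/\zeta$.}

Indeed, the weight $\mu$ in \eqref{firstlayer} has $a_k(\mu)=a_k\pm t$ for some $k\in J$. So $U^J_\mu$ does not vanish at $(k,\zeta)$. By $W_J$-symmetry it is not divisible by $1-x_i/\zeta$. Hence, in the expansion of $N_\lambda$ along the $i$-th axis, $N_\eta(\zeta)\ne0$ for some $\eta$ with $\eta_n=t$. By \eqref{firstlayer} and Lemma \ref{weyl}(i), every non-zero $N_\eta$ with $\eta_n\le t$ has the form required in Proposition \ref{oneaxis}. This proves (B).

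\medskip
\noindent\emph{Step 1: all essential points are equivalent.}
Call $\zeta$ \emph{exceptional} if $\zeta^{\kappa_J}=\zeta^{\kappa_{J'}}=1$ and $\zeta^\kappa\ne1$. By (A), an essential point $(i,\zeta)$ outside $M\cup M'$ is equivalent to $(2,\zeta)$. The latter point lies in $M\cup M'$ unless $\zeta$ is exceptional.

Suppose that an exceptional $\zeta$ exists. Then $\zeta^d=1$, so $\kappa\neq d$. Thus $1<d<p$ and $\sum_ia_i>p$. The order of $\zeta$ divides $\kappa_J$ and $\kappa_{J'}$, so neither of them is $1$ or $p$. Hence $a_1+\dots+a_{n-1}$ and $a_2+\dots+a_n$ are at most $p$. Being multiples of $d$, they are less than $p$. So Lemma \ref{layer}(b) applies with $j=1$ and $t=\sum_ia_i-p$, and $\zeta^t=\zeta^{-p}\ne1$. By (A), (B) and their mirror images, all the $z_i$ and all the $(i,\zeta)$ with $\zeta$ exceptional are equivalent. This completes Step 1 in this case.

Now suppose that there is no exceptional $\zeta$. We may assume that $M$ and $M'$ are non-empty and disjoint, and we must find a point of $M$ equivalent to a point of $M'$. For $1<k<n$ the point $z_k$ is missing from $M$ or from $M'$, so $a_k$ equals $\kappa_J$ or $\kappa_{J'}$. Both numbers divide all of $a_2,\dots,a_{n-1}$. So these coordinates have a common value $g$, and by symmetry we may assume that $g=\kappa_J$. Since $M$ is not empty, $a_1>g$ and $z_1\in M$. Note also that $z_n\in M'$ if $a_n>g$.

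If $g=1$, then $a_n>1$, because $M'$ is not empty. Lemma \ref{ends} and Proposition \ref{twoaxes} give $z_1\sim z_n$.

Let $g>1$. Since $\kappa_J=g<p$, the sum $a_1+\dots+a_{n-1}$ is at most $p$. It is a multiple of $g$, so it is less than $p$, and Lemma \ref{layer} applies. There are three cases.
\begin{itemize}
\item Suppose that $g\nmid t$, and let $\zeta$ have order $g$. By (B) and (A), $z_1\sim(1,\zeta)\sim(2,\zeta)$. Since $C_\lambda$ is $W$-stable, $(2,\zeta)$ is essential. As $\zeta$ is not exceptional, $(2,\zeta)\in M'$.
\item Suppose that $g\mid t$ in case (a) of the lemma. Then $N_\lambda=U_\lambda$ and $g\mid a_n$. If $a_n=g$, then $a_2+\dots+a_n<p$, so $\kappa_{J'}=g$ and $M'$ is empty. Hence $a_n>g$, and Proposition \ref{twoaxes} with $c=0$ gives $z_1\sim z_n$.
\item Suppose that $g\mid t$ in case (b) of the lemma. Then $g\le t<a_j$ and $j<n$, so $j=1$. Thus $N_\lambda=U_\lambda-x^{t\theta}U_{\lambda-t\theta}$ and $a_n>t\geq g$. Proposition \ref{twoaxes} applies, with $c=1$ if $t=g$ and $c=0$ otherwise. Again $z_1\sim z_n$.
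\end{itemize}

\medskip
\noindent\emph{Step 2: irreducibility.}
Assume that $C_\lambda\ne1$. By Step 1 and Lemma \ref{symmetry}(iv), the factors of $C_\lambda$ form one $W$-orbit, and each occurs once. It suffices to find a $W$-stable one. We identify $W$ with $S_{n+1}$.

Suppose that $(i,\zeta)\in M$, and put $f=f_{i,\zeta}$. It is fixed by $W_J=S_n$, so we need only one transposition that fixes $f$ and moves $n+1$. If $i\le n-2$, then $s_n$ will do, by Lemma \ref{symmetry}(ii). If $(i,\zeta)\in M'$, then again $s_n$ will do. Otherwise $i=n-1$ and $\zeta^{\kappa_{J'}}=1$. Put $w=s_{n-1}s_n$. Then $w*f=f_{n,\zeta}$ by the mirror image of (A), and this factor is fixed by $s_{n-2}$. So $f$ is fixed by $w^{-1}s_{n-2}w$, the transposition of $n-2$ and $n+1$. The case $M'\ne\emptyset$ is symmetric.

Finally, suppose that $M$ and $M'$ are empty. Then $\zeta$ is exceptional for every essential point $(i,\zeta)$. As we saw in Step 1, (B) and its mirror image apply. So on each axis all the essential points lie on one factor. Let $f=f_{1,\zeta}$ be this factor for the first axis. By Lemma \ref{symmetry}(ii) it is fixed by $s_1,s_3,\dots,s_n$. It involves $x_2$: otherwise it would divide $(1-x_1^{a_1})\,N_\lambda|_{\{3,\dots,n\}}$ and so equal $1-x_1/\zeta$, contrary to (B). By Lemma \ref{symmetry}(v), $f$ is fixed by the reflection in some root involving $\alpha_2$. These reflections generate $W$. This proves Proposition \ref{Cirred}. \qed

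\subsection{Proof of Theorem \ref{irred}}
Write $F(x^q)$ for $F(x_1^q,\dots,x_n^q)$.

\begin{lem}\label{scaling}
Let $G$ be simple and simply-laced with $n\ge2$, and let $f$ be a $W$-stable factor. Then $f(x^q)$ is irreducible for every $q\ge1$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the $q$-torsion subgroup of the torus $(\bc^\times)^n$. It permutes the irreducible divisors of $f(x^q)$ transitively. As $\Gamma$ is abelian, they all have the same stabilizer $\Gamma_0$. Since $W$ also permutes these divisors, $\Gamma_0$ is $W$-invariant. By Lemma \ref{symmetry}(iv), $f(x^q)$ has a simple zero on some axis $i$. This zero lies on exactly one irreducible divisor, and it is fixed by the subgroup $\{x_i=1\}$ of $\Gamma$. So this subgroup lies in $\Gamma_0$. Its conjugates $\{x_k=1\}$ generate $\Gamma$. Hence there is only one irreducible divisor, and it has multiplicity one.
\end{proof}

We have $\chi_\lambda=C_\lambda D_\kappa/D_1$, and $P\subseteq\frac1{n+1}Q$. If $C_\lambda\neq1$, then Proposition \ref{Cirred} and Lemma \ref{scaling} show that each $C_\lambda(x^q)$ is irreducible in $\bc[\frac1{n+1}Q]$, and hence in $\bc[P]$. This proves Theorem \ref{irred}. \qed

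\begin{cor}
Let $G$ have type $D$ or $E$, and let $\lambda\ne0$ be restricted with $\gcd(a_1,\dots,a_n)=1$. Then $\ch L(\lambda)$ is irreducible in $\bc[P]$.
\end{cor}
\begin{proof}
Consider the paths $J$ in the diagram on which the coordinates are not all equal. For each of them, $C_{\lambda_J}$ is irreducible and divides $f_J|_J$ for a unique factor $f_J$, which is $W_J$-stable. A point that is essential for $J$ remains essential for any longer path, so enlarging $J$ does not change $f_J$. Any two edges of a tree lie on a common path. Hence $f=f_J$ is independent of $J$ and is $W$-stable. Given an axis point $(i,\zeta)$ with $\zeta\ne1$, choose $k$ with $\zeta^{a_k}\ne1$. The point is essential for the path from $i$ to $k$, so it lies on $f$. By Lemma \ref{symmetry}(iv), $f=\chi_\lambda$. Now apply Lemma \ref{scaling}.
\end{proof}

\subsection{Proof of Theorem \ref{nmfg}}\label{charzero}
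Here the characteristic is zero, and $G$ is simple of rank at least two. We recall the main theorem of \cite{R14}. Let $m\in\{1,2,3\}$ be the ratio of the squared root lengths. Let $\tilde\rho$ be the weight whose value is $m$ on the coroots of the short simple roots and $1$ on the other simple coroots. Put $A(\nu)=\sum_w\sgn(w)e^{w\nu}$. Suppose that $\lambda+\rho$ is not a multiple of $\rho$ or $\tilde\rho$. Let $C$ be the quotient of $A(\lambda+\rho)$ by the least common multiple of the $A(\nu)$, where $\nu$ runs over the multiples of $\rho$ and $\tilde\rho$ that divide $\lambda+\rho$ coefficientwise in the basis of fundamental weights.

Rajan proves that $C$ is irreducible in $\bc[P]^W$, subject to his Assumption NMFG. This assumption is a condition on the non-trivial invariant factorizations of $C$ for the following weights in types $G_2$ and $F_4$:
\begin{equation}\label{excluded}
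\lambda+\rho=u\omega+v\omega'+d\rho,\qquad d=\gcd(u,v),\qquad mv\ge u+d,\qquad u\ge v+d.
\end{equation}
Here $\omega$ and $\omega'$ are the fundamental weights at the short and long ends of the diagram. It is enough to show that these weights admit no such factorization. In both types $P=Q$. So we normalize $C$ as a divisor of $N=U_\lambda$, and suppose that $C=FF'$ with $F$ and $F'$ non-constant and $W$-stable. By Lemma \ref{symmetry}(iv), each of them passes through an axis point.

In type $F_4$ we have $a_2=a_3=d$ and $a_1,a_4>d$, and $C=U_\lambda/\prod_{\gamma>0}(1-x^{d\gamma})$. The axis points of $C$ are the $(i,\zeta)$ with $i\in\{1,4\}$ and $\zeta^d\ne1$. By Proposition \ref{twoaxes} they all lie on one factor, a contradiction.

In type $G_2$, let $\alpha_1$ be short and write $a,b,x,y$ for $a_1,a_2,x_1,x_2$. Then \eqref{excluded} gives $b<a<3b$. Write $(k,l)$ for $k\alpha_1+l\alpha_2$, so that $s_1(k,l)=(3l-k,l)$ and $s_2(k,l)=(k,k-l)$. Lemma \ref{weyl}(ii) gives
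\begin{equation}\label{G2}
\begin{split}
N&\equiv(1-x^a)-y^b(1-x^{a+3b})\pmod{y^{b+1}},\\
N&\equiv(1-y^b)-x^a(1-y^{a+b})\pmod{x^{a+1}}.
\end{split}
\end{equation}
The restrictions of $N/C$ to the two axes are $1-x^{\gcd(a,3b)}$ and $1-y^{\gcd(a,b)}$. So by Proposition \ref{oneaxis}, on each axis all the zeros of $C$ lie on one factor. We may assume that $F$ contains those on the first axis and $F'$ those on the second. In particular, $a\nmid 3b$ and $b\nmid a$.

Apply Lemma \ref{symmetry}(iii) to $F$ with $i=2$, and to $N/(F\cdot(1-x^{\gcd(a,3b)}))$ with $i=1$. We find that $\ell_F$ is $s_2$-invariant, and that
\begin{equation}\label{jump}
\ell_F(\beta)-\ell_F(s_1\beta)=\ell_N(\beta)-\ell_N(s_1\beta)\qquad\text{whenever }\beta_2>0.
\end{equation}
By \eqref{G2}, the right side vanishes for $0<\beta_2<b$. It follows that $\ell_F(\beta)=0$ if $\beta_2<b$ and $\beta$ is not proportional to a root. Indeed, we can lower such a $\beta$ by simple reflections, without changing $\ell_F(\beta)$, until it leaves $Q_+$. The same statements hold for $F'$ with the two indices, and $a$ and $b$, exchanged.

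Now take $\beta=(a,b)$. It is not proportional to a root, since $1<a/b<3$ and $a/b\notin\{3/2,2\}$. By \eqref{G2} we have $\ell_N(\beta)=-1$ and $\ell_N(s_1\beta)=\ell_N(s_2\beta)=0$. If $a<2b$, the second coordinates of $s_2\beta$ and $s_2s_1\beta$ are $a-b$ and $2b-a$, and both are less than $b$. So $\ell_F(\beta)=\ell_F(s_1\beta)=0$, contradicting \eqref{jump}. If $a>2b$, the first coordinates of $s_1\beta$ and $s_1s_2\beta$ are $3b-a$ and $2a-3b$, and both are less than $a$. This gives the same contradiction for $F'$. \qed

\section{Unique Factorization of Tensor Products}\label{unique}

\subsection{Multiplicative independence}
From now on $p$ is a prime. Let $\mathfrak g$ be a Kac--Moody algebra whose Cartan matrix is indecomposable, is indexed by a finite set $I$, and has off-diagonal entries $0$ or $-1$. Its hyperalgebra is obtained by base change from the divided power $\bz$-form of $U(\mathfrak g)$; see \cite{T}. For a dominant integral weight $\lambda$, let $L(\lambda)$ be the irreducible weight-graded quotient of the reduction of the integrable module of highest weight $\lambda$. In finite type this is the $G$-module considered above.

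The series $\chi_\lambda=e^{-\lambda}\ch L(\lambda)\in\bz[[x_i:i\in I]]$ depends only on the coordinates $a_i(\lambda)$. The identity $\chi_\lambda|_J=\chi_{\lambda_J}$ still holds. Indeed, the weight spaces of weight $\lambda-\beta$, with $\beta$ supported in $J$, form a highest weight module for $J$. Any singular vector for $J$ in this module is singular for $I$, so the module is irreducible.

In the next theorem we identify weights that have the same coordinates. A weight is \emph{non-trivial} if one of its coordinates is greater than $1$.

\begin{thm}\label{indep}
The series $\chi_\lambda(x^{p^r})$, where $r\ge0$ and $\lambda$ is restricted and non-trivial, are multiplicatively independent.
\end{thm}
\begin{proof}
Suppose that two products of these series are equal, that they are not both empty, and that no pair $(\lambda,r)$ occurs on both sides. Choose a pair $(\lambda,r)$ that occurs, and an index $i$ with $a_i(\lambda)\ge2$, so that $a_i(\lambda)p^r$ is as large as possible. Put $a=a_i(\lambda)$ and $q=p^r$, and let $\xi$ be a root of unity of order $aq$.

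Let $y$ denote the variables other than $x_i$. By integrability, all our series lie in $\bz[x_i][[y]]$. At $y=0$, the series $\chi_\lambda(x^q)$ becomes $(1-x_i^{aq})/(1-x_i^q)$, which has a simple zero at $\xi$. By Hensel's lemma there is $\varphi\in\bc[[y]]$ with $\varphi(0)=\xi$ such that the substitution $x_i=\varphi$ kills $\chi_\lambda(x^q)$. As $\bc[[y]]$ is a domain, this substitution also kills some $\chi_\mu(x^{p^s})$ on the other side.

Setting $y=0$ shows that $a_i(\mu)\ge2$ and that $aq$ divides $a_i(\mu)p^s$. By maximality, $ap^r=a_i(\mu)p^s$. Both $a$ and $a_i(\mu)$ lie between $2$ and $p$, so $s=r$ and $a_i(\mu)=a$. By maximality again, all coordinates of $\lambda$ and $\mu$ are at most $a$.

Let $k\ne i$, and let $J$ be a shortest path from $i$ to $k$. It is a subdiagram of type $A$. Regarded as polynomials in $x_i$, both $\chi_{\lambda_J}(x^q)$ and $\chi_{\mu_J}(x^q)$ have the root $\varphi|_J$. By Gauss's lemma they have a common irreducible divisor vanishing at the point $x_i=\xi$, $y=0$.

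Only one irreducible divisor of $\chi_{\lambda_J}(x^q)$ vanishes at this point. If $\kappa(\lambda_J)=a$, it is $1-x_i/\xi$. Otherwise it is $C_{\lambda_J}(x^q)$, by Proposition \ref{Cirred} and Lemma \ref{scaling}. The latter is $W_J$-stable, so it is not $1-x_i/\xi$. The same holds for $\mu$, and there are two possibilities.
\begin{itemize}
\item $\kappa(\lambda_J)=\kappa(\mu_J)=a$. Then the coordinates of $\lambda_J$ and $\mu_J$ are multiples of $a$, so they all equal $a$.
\item $C_{\lambda_J}=C_{\mu_J}$. Then \eqref{Caxis} on the $i$-th axis gives $\kappa(\lambda_J)=\kappa(\mu_J)$, and on the $k$-th axis it then gives $a_k(\lambda)=a_k(\mu)$.
\end{itemize}
Thus $a_k(\lambda)=a_k(\mu)$ for all $k$. So $(\lambda,r)$ occurs on both sides, a contradiction.
\end{proof}

\subsection{Tensor products}
\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (3) implies (1) by \eqref{steinberg}. Assume (2). Comparing highest weights gives $\sum_j\lambda_j=\sum_j\mu_j$. So by \eqref{steinberg},
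\[
\prod_{j,r}\chi_{\lambda_j^{(r)}}(x^{p^r})=\prod_{j,r}\chi_{\mu_j^{(r)}}(x^{p^r}),
\]
and Theorem \ref{indep} gives (3).
\end{proof}

Two irreducible modules whose highest weights have the same coordinates differ by a one-dimensional twist. So the same argument gives the modular form of the theorem of \cite{VV} in the simply-laced case.

\begin{cor}
Let $\mathfrak g$ be an indecomposable simply-laced Kac--Moody algebra. Let $V_1,\dots,V_m$ and $V'_1,\dots,V'_{m'}$ be irreducible modules over its hyperalgebra in characteristic $p$, with non-trivial restricted highest weights. If $V_1\otimes\cdots\otimes V_m\cong V'_1\otimes\cdots\otimes V'_{m'}$, then $m=m'$ and, after reordering, $V_j\cong V'_j\otimes Z_j$ with each $Z_j$ one-dimensional. \qed
\end{cor}

\subsection{Examples}

\begin{example}
Let $G=SL_3$ and $\lambda=\rho$. For $p\ne3$ we have $\kappa=2$ and $\chi_\lambda=(1+x_1)(1+x_2)(1+x_1x_2)$. For $p=3$ we have $\kappa=1$, and
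\[
\chi_\lambda=(1+x_1)(1+x_2)(1+x_1x_2)-x_1x_2
\]
is irreducible. Formula \eqref{A2mod} also shows why the argument of \cite{VV,RV} does not carry over. In characteristic zero, the lowest monomial of $\log N_\lambda$ that involves both variables is $x_1^{a_1}x_2^{a_2}$, and it determines $\lambda$. For $a_1,a_2<p<a_1+a_2$ it is $(x_1x_2)^{a_1+a_2-p}$, which determines only $a_1+a_2$.
\end{example}

\begin{example}
Rajan's theorem was motivated by the question of whether $\operatorname{End}(V)$ determines $V$ up to duality \cite{R04}. For $G$ of type $A$, $D$ or $E$, Theorem \ref{main} shows that $\operatorname{End}L(\lambda)\cong\operatorname{End}L(\mu)$ as $G$-modules if and only if, for each $r$, the module $L(\mu^{(r)})$ is isomorphic to $L(\lambda^{(r)})$ or to its dual. The choice may depend on $r$.
\end{example}

\begin{example}\label{special}
Let $G$ have type $B_n$, $C_n$ or $F_4$ with $p=2$, or type $G_2$ with $p=3$. Write a restricted weight as $\lambda'+\lambda''$, with the two parts supported on the long and the short simple roots respectively. Then $L(\lambda'+\lambda'')\cong L(\lambda')\otimes L(\lambda'')$ by \cite[Theorem 11.1]{St}, so Theorem \ref{main} fails as stated. It becomes true when (3) is imposed separately on the long parts and the short parts of the digits. Indeed, the long simple roots form a subdiagram of type $A$, on which every $\chi_{\lambda''}$ restricts to $1$. So Theorem \ref{indep} applies to the long parts, and in the same way to the short parts.
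\end{example}

\begin{thebibliography}{99}

\bibitem{DZ} R.~Dvornicich and U.~Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. \textbf{222} (2009), 1982--2003.

\bibitem{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.

\bibitem{NP} S.~Nadimpalli and S.~Pattanayak, \emph{On uniqueness of branching to fixed point Lie subalgebras}, Forum Math. \textbf{34} (2022).

\bibitem{RSVV} K.~N.~Raghavan, V.~Sathish Kumar, R.~Venkatesh and S.~Viswanath, \emph{Unique factorization for tensor products of parabolic Verma modules}, arXiv:2311.13153.

\bibitem{R04} C.~S.~Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. (2) \textbf{160} (2004), 683--704.

\bibitem{R14} C.~S.~Rajan, \emph{On the irreducibility of irreducible characters of simple Lie algebras}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1110.5300.

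\bibitem{RV} S.~Reif and R.~Venkatesh, \emph{On tensor products of irreducible integrable representations}, J. Algebra \textbf{592} (2022).

\bibitem{Se} G.~M.~Seitz, \emph{The maximal subgroups of classical algebraic groups}, Mem. Amer. Math. Soc. \textbf{67} (1987), no.~365.

\bibitem{St} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

\bibitem{T} J.~Tits, \emph{Uniqueness and presentation of Kac--Moody groups over fields}, J. Algebra \textbf{105} (1987), 542--573.

\bibitem{VV} R.~Venkatesh and S.~Viswanath, \emph{Unique factorization of tensor products for Kac--Moody algebras}, Adv. Math. \textbf{231} (2012), 3162--3171.

\bibitem{Wi} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017), 1023--1046.

\end{thebibliography}

\end{document}
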